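\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ep}{\epsilon}
\newcommand{\hnp}{\mathcal{H}^{(k)}(n,p)}
\newcommand{\gnp}{\mathcal{G}(n,p)}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Monochromatic components and loose cycles in random hypergraphs with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every number of colors $r$ and every uniformity $k$, a random hypergraph whose average degree tends to infinity forces monochromatic components and loose cycles asymptotically as large as the complete hypergraph does. This makes two theorems of Bennett, DeBiasio, Dudek, and English unconditional. For components we bound the loss linearly in the partite hole number, as asked by Bal and DeBiasio, and we find its exact order for $k+1$ colors and in the affine cases, which settles a conjecture of Liu and Yang. For $k\ge3$ and $r\le 2k-2$ we show that the longest guaranteed loose cycle has $(\frac{2k-2}{2k+r-3}+o(1))n$ vertices. This formula fails for large $r$.
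\end{abstract}

\section{Introduction}

Gy\'arf\'as \cite{G77} proved that an $r$-edge-colored $K_n$ always has a monochromatic component with at least $n/(r-1)$ vertices. Bal and DeBiasio \cite{BD17} and Dudek and Pra\l{}at \cite{DP17} showed that only $o(n)$ vertices are lost when $K_n$ is replaced by the random graph $\gnp$ with $pn\to\infty$. Bennett, DeBiasio, Dudek, and English \cite{BDDE} considered the same question, for components and for loose cycles, in $k$-uniform hypergraphs (\emph{$k$-graphs}).

Let $K_n^k$ be the complete $k$-graph, and let $\hnp$ be obtained from it by keeping each edge independently with probability $p$. Throughout, $r,k\ge2$ are fixed, constants may depend on them, and
\[
d=pn^{k-1}.
\]
We write \emph{a.a.s.} for ``with probability tending to $1$ as $n\to\infty$.''

\subsection{Large components}

Let $\mc_r(G)$ be the largest $t$ such that every $r$-coloring of the edges of $G$ has a monochromatic component on at least $t$ vertices. We have $\mc_r(K_n^k)=\varphi_{r,k}n+O(1)$ for a constant $\varphi_{r,k}$ which is unknown in general. For $k\ge3$, Gy\'arf\'as \cite{G77} proved $\varphi_{k,k}=1$ and $\varphi_{k+1,k}=k/(k+1)$. F\"uredi and Gy\'arf\'as \cite{FG} proved $\varphi_{r,k}\ge1/q$ for $r=q^{k-1}+\dots+q+1$, with equality if there is an affine space of dimension $k$ and order $q$. Gy\'arf\'as and Haxell \cite{GH} proved $\varphi_{5,3}=5/7$ and $\varphi_{6,3}=2/3$.

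The main theorem of \cite{BDDE} transfers a lower bound on $\mc_r$ to $\hnp$, on the condition that the bound holds for all nearly complete $k$-graphs. The condition was verified there for $r\in\{k,k+1\}$, and the cases of \cite{FG,GH} were left open. Bal and DeBiasio \cite{BD24} later proposed a stronger statement. Let the \emph{hole number} $\alpha_k(G)$ be the largest $a$ for which $G$ has $k$ disjoint sets of $a$ vertices with no edge meeting all of them. Problem 1.2 of \cite{BD24} asks for a proof that $\mc_r(G)\ge\mc_r(K_n^k)-O(\alpha_k(G))$ whenever $\alpha_k(G)/n$ is small, and it is solved there for $r\le k+1$. Our first theorem proves this inequality in all cases.

\begin{theorem}\label{thm:main}
For all $r,k\ge2$, every $k$-graph $G$ on $n\ge k$ vertices satisfies
\[
\mc_r(G)\ge\mc_r(K_n^k)-k(k+2)^r\alpha_k(G).
\]
\end{theorem}

The coefficient has to be exponential in $r$ (Observation \ref{obs:exp}).

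\begin{corollary}\label{cor:main}
For all $r,k\ge2$ there are $C_0,d_0$ such that the following hold.
\begin{enumerate}
\item If $G$ is a $k$-graph on $n\ge k$ vertices with at least $(1-\ep)\binom nk$ edges, then $\mc_r(G)\ge(\varphi_{r,k}-k(k+2)^r\ep^{1/k})n$.
\item If $d\ge d_0$, then a.a.s. $\mc_r(\hnp)\ge\varphi_{r,k}n-C_0(\frac{\log d}{d})^{1/(k-1)}n$.
\end{enumerate}
\end{corollary}

Thus every asymptotic result on $\mc_r(K_n^k)$, including those of \cite{FG,GH}, holds in $\hnp$ as soon as $d\to\infty$.

The error term in (ii) has the right order when $r=k$ \cite{BD24}, but not always. Liu and Yang \cite{LY} showed that $\mc_3(\gnp)=n/2-\Theta(1/p)$ for $1/n\ll p\ll1$, and conjectured that $\mc_r(\gnp)=n/(r-1)-\Theta(1/p)$ for all $r\ge4$. We show that the error is governed by a property of the extremal colorings of $K_n^k$, which we call \emph{$j$-rigidity} and define in Section~\ref{sec:not}.

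\begin{theorem}\label{thm:error}
For all $r,k\ge2$ there are $c_0,C_0,d_0>0$ such that if $d_0\le d=o(n)$, then a.a.s. $D=\varphi_{r,k}n-\mc_r(\hnp)$ satisfies the following for every $1\le j\le k-1$.
\begin{enumerate}
\item $D\ge c_0n/d$.
\item If $(r,k)$ is $j$-rigid, then $D\le C_0d^{-1/j}n$.
\item If $(r,k)$ is not $j$-rigid, then $D\ge c_0(\frac{\log d}{d})^{1/j}n$.
\end{enumerate}
\end{theorem}

So $D=\Theta(n/d)$ exactly for the $1$-rigid pairs. For graphs, every $r$ gives either $D=\Theta(n/d)$ or $D=\Theta(n\log d/d)$. Sections \ref{sec:k+1} and \ref{sec:affine} establish $1$-rigidity in two cases, which yields the following.

\begin{theorem}\label{thm:sharp}
If $d_0\le d=o(n)$, then a.a.s.
\begin{enumerate}
\item $\mc_{k+1}(\hnp)=\frac{k}{k+1}n-\Theta(n/d)$ for $k\ge3$, and
\item $\mc_r(\hnp)=n/q-\Theta(n/d)$ whenever $k,q\ge2$, $r=q^{k-1}+\dots+q+1$, and $\varphi_{r,k}=1/q$. In particular, this holds for every prime power $q$.
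\end{enumerate}
\end{theorem}

Part (i) answers a further problem in \cite[Section 3]{BD24}. Part (ii) proves the conjecture of Liu and Yang whenever an affine plane of order $r-1$ exists. For all other $r$ the conjecture is false (Section~\ref{sec:affine}).

\subsection{Loose cycles}

In a \emph{loose cycle} the edges are arranged cyclically, consecutive edges share exactly one vertex, and all other vertices have degree one. Let $\lc_r(G)$ be the minimum, over all $r$-edge-colorings of $G$, of the largest order of a monochromatic loose cycle. Haxell et al.\ \cite{HLP} for $k=3$, and Gy\'arf\'as, S\'ark\"ozy, and Szemer\'edi \cite{GSS} for all $k\ge3$, proved that $\lc_2(K_n^k)\sim\frac{2k-2}{2k-1}n$. This was transferred to $\hnp$ in \cite{BDDE} by a second conditional theorem. Its hypothesis can also be removed.

\begin{theorem}\label{thm:cycles}
For all $r,k\ge2$ the limit $\psi_{r,k}=\lim\lc_r(K_n^k)/n$ exists. For every $\xi>0$ there is $\delta>0$ such that, for large $n$, every $k$-graph $G$ on $n$ vertices with $\alpha_k(G)\le\delta n$ has $\lc_r(G)\ge(\psi_{r,k}-\xi)n$. In particular, if $d\to\infty$, then a.a.s. $\lc_r(\hnp)=(\psi_{r,k}+o(1))n$.
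\end{theorem}

For graphs, the passage from complete to nearly complete hosts is due to Letzter \cite{L}. For hypergraph matchings, where connectivity plays no role, there are analogous results of Gishboliner, Glock, Michaeli, and Sgueglia \cite{GGMS}, of Liu, Turevskii, Wang, and Yan \cite{LTWY}, and, under the same hole condition, of Keevash and Michaeli \cite{KM}.

Finally, we compute $\psi_{r,k}$ for up to $2k-2$ colors. For $r\ge3$ this appears to be new even for complete hypergraphs.

\begin{theorem}\label{thm:value}
Let $k\ge3$. Then $\psi_{r,k}=\frac{2k-2}{2k+r-3}$ for $2\le r\le2k-2$, while $\psi_{r,k}<\frac{2k-2}{2k+r-3}$ for all sufficiently large $r$.
\end{theorem}

\section{Notation and definitions}\label{sec:not}

A \emph{box} is a $k$-tuple of disjoint vertex sets, called its \emph{sides}. An edge \emph{crosses} a box if it meets every side. A box is \emph{$g$-good} if every box formed by choosing $g$ vertices from each side has a crossing edge. The \emph{joints} of a loose path are its vertices of degree two together with its two designated ends.

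A \emph{word} is an element of $\mathbb N^r$. Some words \emph{agree} if there is a coordinate in which they are all equal. Families of words are finite, and members may always be chosen with repetition. A family $\cL$ is \emph{intersecting} if any $k$ of its members agree. Its \emph{classes} are the nonempty sets $\{x\in\cL:x_c=i\}$. Let $\varphi(\cL)$ be the minimum, over probability measures on $\cL$, of the largest measure of a class. Define $\varphi=\varphi_{r,k}$ to be the infimum of $\varphi(\cL)$ over intersecting families, and call an intersecting family \emph{extremal} if it attains this infimum.

The pair $(r,k)$ is \emph{$j$-rigid} if $\varphi(\cF)\ge\varphi_{r,k}$ whenever $\cL$ is extremal, $\cF\supseteq\cL$, and any $j$ members of $\cF$ together with any $k-j$ members of $\cL$ agree.

We use the standard duality between colorings and words \cite{G77,FG,BD24}. Given an $r$-edge-colored $k$-graph, let $\cP_c$ be the partition of the vertices into components of color $c$ (including isolated vertices), or any coarser partition. The \emph{type} of a vertex is the word that lists its classes in $\cP_1,\dots,\cP_r$. The types on any edge agree. Conversely, suppose that words are assigned to the vertices so that those on each edge agree. Color each edge with a coordinate of agreement. Then every monochromatic component lies in a class.

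\begin{observation}\label{obs:phi}
Extremal families exist, $\varphi>1/r$, and $\varphi n\le\mc_r(K_n^k)\le\varphi n+O(1)$.
\end{observation}

\begin{proof}
Let $\mu$ be a probability measure on an intersecting family, and let $\mu(x)>0$. The $r$ classes containing $x$ cover the family, so one has measure at least $(1+(r-1)\mu(x))/r>1/r$. Merging two classes of one coordinate with total measure at most $1/r$ keeps the family intersecting and does not change the largest measure. Hence it suffices to consider the finitely many families in $[2r]^r$. The last assertion follows from the duality.
\end{proof}

For $k\ge2$ and $w_1,\dots,w_k\ge0$, let $f(w_1,\dots,w_k)$ be $\sum w_i$ minus half the sum of the two largest terms. Equivalently,
\begin{equation}\label{eq:f}
f(w_1,\dots,w_k)=\min\Big\{\sum u_iw_i:\ \tfrac12\le u_i\le1,\ \sum u_i\ge k-1\Big\}.
\end{equation}
Let $T$ be a finite set carrying a partition $\cP_c$ and a weight function $w_c:T\to[0,2]$ for each $c\in[r]$. Color $c$ \emph{covers} $(t_1,\dots,t_k)\in T^k$ if all $t_i$ lie in one class of $\cP_c$ and $f(w_c(t_1),\dots,w_c(t_k))\ge1$. We call $T$ a \emph{template} if every tuple in $T^k$ is covered by some color. Given \emph{masses} $y_t\ge0$, the \emph{load} of a class $P\in\cP_c$ is $\sum_{t\in P}y_tw_c(t)$. Let $\lambda=\lambda_{r,k}$ be the infimum of the largest load over all templates with total mass $1$.

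\section{Random hypergraphs}

\subsection{Partite holes}

The following lemma takes the place of the regularity method. Its proof is a random labeling argument of the kind used for set-pair inequalities.

\begin{lemma}\label{lem:remove}
Let $\cP_1,\dots,\cP_r$ be partitions of the vertex set of a $k$-graph $G$. Call a $k$-set \emph{split} if it is contained in no class of any $\cP_c$. If no edge is split, then some set of at most $k(k+2)^r\alpha_k(G)$ vertices meets all split sets.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint split sets, say $s$ of them, and order each one as $(v_1,\dots,v_k)$. It suffices to show that $s\le(k+2)^r\alpha_k(G)$.

Give every class of every partition an independent uniform label from $[k]$. Say that $(v_1,\dots,v_k)$ \emph{survives} if, for each $i$, no class containing $v_i$ has label $i$. A given $\cP_c$ cuts this tuple into parts of sizes $a_1,\dots,a_m$ with $m\ge2$. The probability that the labels of $\cP_c$ are as required is
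\[
\prod_{i=1}^m\Big(1-\frac{a_i}k\Big)\ge\Big(1-\frac{a_1}k\Big)\Big(1-\sum_{i=2}^m\frac{a_i}k\Big)=\frac{(k-a_1)a_1}{k^2}\ge\frac{k-1}{k^2}\ge\frac1{k+2}.
\]
So for some labeling at least $s(k+2)^{-r}$ tuples survive. Let $X_i$ be the set of their $i$th vertices. Every edge lies in a class, and if that class has label $i$, then the edge misses $X_i$. Hence $\alpha_k(G)\ge s(k+2)^{-r}$.
\end{proof}

We also record the usual first moment estimate. For $a=\lceil C(\log d/d)^{1/(k-1)}n\rceil$, the expected number of boxes in $\hnp$ with sides of size $a$ and no crossing edge is at most $((en/a)^k\exp(-pa^{k-1}))^a$. Since $pa^{k-1}\ge C^{k-1}\log d$, this tends to $0$ if $C$ and $d_0$ are large and $d\ge d_0$. Thus a.a.s.
\begin{equation}\label{eq:hole}
\alpha_k(\hnp)\le C(\log d/d)^{1/(k-1)}n.
\end{equation}

\subsection{Large components}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ has no edges, then $\alpha_k(G)=\lfloor n/k\rfloor$ and the claim is trivial. Otherwise, take a coloring whose largest monochromatic component has order $M=\mc_r(G)\ge k$. Let $X$ be the set given by Lemma \ref{lem:remove} for the partitions into components, and let $U=V(G)\setminus X$. We claim that $\mc_r(K_n^k)\le M+|X|$.

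If $|U|<k$, then $n\le M+|X|$ and we are done. If $|U|\ge k$, then the types occurring in $U$ form an intersecting family. Give all vertices of $X$ the type of one fixed vertex of $U$. Now any $k$ types agree, and every class has at most $M+|X|$ vertices. This gives the required coloring of $K_n^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (i), counting non-edges gives $\alpha_k(G)^k\le\ep n^k$. In (ii), we have \eqref{eq:hole}. Now apply Theorem \ref{thm:main} and Observation \ref{obs:phi}.
\end{proof}

\begin{observation}\label{obs:exp}
The coefficient $k(k+2)^r$ in Theorem \ref{thm:main} cannot be replaced by anything smaller than $\frac1{2r}(\frac k{k-1})^r$.
\end{observation}

\begin{proof}
Distribute $n$ vertices equally among the words in $[2r]^r$, and let $G$ consist of the $k$-sets whose words agree. Then $\mc_r(G)\le n/(2r)\le\mc_r(K_n^k)-n/(2r)$. Suppose that $(X_1,\dots,X_k)$ has no crossing edge. Let $p_{ic}$ be the proportion of symbols that occur in coordinate $c$ on $X_i$. No symbol occurs there on all sides, so $\sum_ip_{ic}\le k-1$. Therefore $\prod_i(|X_i|/n)\le\prod_{c,i}p_{ic}\le(1-1/k)^{kr}$, and $\alpha_k(G)\le(1-1/k)^rn$.
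\end{proof}

For Theorem \ref{thm:error}(iii) we use the following consequence of the results of Krivelevich and Sudakov on chromatic numbers.

\begin{theorem}[\cite{KS}]\label{thm:KS}
For $1\le j\le k-1$ there are $c_1,d_0>0$ such that if $d_0\le d=o(n)$, then a.a.s. some set of at least $c_1(\log d/d)^{1/j}n$ vertices meets every edge of $\hnp$ in at most $j$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Let $H=\hnp$. Since $n/d\to\infty$, additive constants can be absorbed.

(i) We extend a construction used for graphs in \cite{BD24,LY}. Fix an extremal family with an optimal measure $\mu$, and a word $t$ with $\mu(t)>0$. A.a.s. $H$ has at most $dn$ edges, so at least $n/2$ vertices have degree at most $2kd$. The closed neighborhood of such a vertex has size at most $2k^2d$. We can therefore greedily choose a set $X$ of $x=r\lfloor\mu(t)n/(8rk^2d)\rfloor$ such vertices, no two in a common edge. They have at most $\mu(t)n/4$ neighbors in total.

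Assign words to the other $n-x$ vertices in the proportions $\mu$, up to rounding, so that all neighbors of $X$ receive $t$. Color the edges missing $X$ accordingly. Split $X$ into equal parts $X_1,\dots,X_r$, and give color $c$ to the edges meeting $X_c$. Every monochromatic component has order at most $\varphi(n-x)+x/r+O(1)$. Hence $D\ge(\varphi-1/r)x-O(1)$.

(ii) Put $Q=(4r)^r$. There are finitely many families in $[4r]^r$, so we can choose $0<\delta<1/Q$ such that every intersecting $\cL\subseteq[4r]^r$ with $\varphi(\cL)\le\varphi/(1-Q\delta)$ is extremal. Let $a=\lceil C_1d^{-1/j}n\rceil$. The probability that some box with $j$ sides of size $a$ and $k-j$ sides of size $\lceil\delta n/(2k)\rceil$ has no crossing edge is at most
\[
(k+1)^n\exp\big(-C_1^j(\delta/(2k))^{k-j}n\big).
\]
This tends to $0$ for large $C_1$, so assume that there is no such box. Taking $d_0$ large, we may also assume $ja\le\delta n/2$.

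Consider a coloring whose largest monochromatic component has order $M<\varphi n$, and let $M'=\max\{M,\varphi n/2\}$. In each color, merge components for as long as all classes have size at most $M'$. Since $M'\ge n/(2r)$, at most $4r$ classes remain in each color, so the types lie in $[4r]^r$. Let $\cL$ consist of the types held by at least $\delta n$ vertices, and $\cF\supseteq\cL$ of those held by at least $ja$ vertices.

Given $j$ members of $\cF$ and $k-j$ members of $\cL$, we can choose a box of the above shape whose sides have these types. It has a crossing edge, so the types agree. In particular, $\cL$ is intersecting. At least $(1-Q\delta)n$ vertices have types in $\cL$, so $\varphi(\cL)\le\varphi/(1-Q\delta)$ and $\cL$ is extremal. Rigidity gives $\varphi(\cF)\ge\varphi$, and hence
\begin{equation}\label{eq:rigid}
M'\ge\varphi\big(n-Q(ja-1)\big)>\varphi n/2.
\end{equation}
Thus $M=M'$, and (ii) follows.

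(iii) Let $\cL\subseteq\cF$ witness the failure of $j$-rigidity, and let $X$ be given by Theorem \ref{thm:KS}. Assign words to $X$ according to an optimal measure on $\cF$, and to the other vertices according to an optimal measure on $\cL$. The words on each edge agree. Therefore $\mc_r(H)\le\varphi(n-|X|)+\varphi(\cF)|X|+O(1)$, where $\varphi(\cF)<\varphi$.
\end{proof}

\subsection{Loose cycles}

The next lemma shows that a $k$-graph without long loose cycles behaves like one color of a template. It combines \L{}uczak's connected matching idea \cite{Luc} with linear programming duality. Rounding the dual weights and grouping vertices by them is the method used for matchings in \cite{LTWY,KM}. It is essential below that $s$ does not depend on $\eta$. We write $w(A)=\sum_{v\in A}w(v)$.

\begin{lemma}\label{lem:onecolor}
For every $0<\ep<1$ there is $s$ such that for every $0<\eta<1$ there is $0<\gamma<\eta$ for which the following holds when $n$ is large. Let $G$ be a $k$-graph on $n$ vertices with no loose cycle of more than $\ell\ge0$ edges. Then there are a partition of $V(G)$ into at most $s$ classes and a function $w:V(G)\to[0,2]$ with at most $s$ values such that
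\begin{enumerate}
\item $w(P)\le\ell+2\ep n$ for every class $P$, and
\item if $(A_1,\dots,A_k)$ is $\lceil\gamma n\rceil$-good, and each $A_i$ has size at least $\eta n$, lies in a class, and has constant weight $w_i$, then all $A_i$ lie in the same class and $f(w_1,\dots,w_k)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $b=\lfloor\eta n/4\rfloor$, $K=\lceil5/\eta\rceil\ge n/b$, and $J=\lceil64K/\ep^2\rceil$. Let $g=\lceil\gamma n\rceil$, where $\gamma$ is sufficiently small in terms of $k,\ep,\eta$. Call a $g$-good box \emph{big} if its sides have size $4b$, and \emph{small} if they have size $2b$.

Choose a maximal family of disjoint $b$-sets, called \emph{cells}, each contained in a side of some big box. There are at most $K$ cells. A big box \emph{touches} a cell if one of its sides contains at least $b/K$ vertices of the cell. Join two cells if some big box touches both. A \emph{block} is the union of the cells in a component of the resulting graph. Each side of a big box has fewer than $b$ vertices outside all cells, and at most $b$ vertices in cells that the box does not touch. Hence
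\begin{equation}\label{eq:block}
\text{every big box contains a small box that lies in one block.}
\end{equation}

Fix a block $Z$. Put $\theta_1=\theta_k=1/2$ and $\theta_j=1$ for $1<j<k$. For a box $B=(A_1,\dots,A_k)$, let $\theta_B$ be the function equal to $\theta_j$ on $A_j$ and to $0$ elsewhere. Let $m\le n$ be the minimum of $w^*(Z)$ over all $w^*:Z\to[0,\infty)$ satisfying
\begin{equation}\label{eq:LP}
\sum_j\theta_jw^*(A_j)\ge2b\quad\text{for every small box $(A_1,\dots,A_k)$ in $Z$.}
\end{equation}
We claim that $m\le\ell+\ep n$. To prove this, we assume $m>\ep n$ and construct a loose cycle with at least $m-\ep n$ edges.

First we reserve vertices for connections. For each cell of $Z$, choose a big box with a side containing it. For each edge of a spanning tree on these cells, choose a big box touching both ends. These at most $2K$ boxes form a tree in which any two adjacent boxes have sides, one from each, that intersect in at least $b/K$ vertices. Form $R$ by taking $8kKJg$ vertices from each of these intersections and from each side of each chosen box. Since $\gamma$ is small, this is possible and $|R|\le\ep n/8$.

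Next we find long paths. By duality, there are numbers $x_B\ge0$, indexed by the small boxes in $Z$, with $\sum x_B=m$ and $\sum x_B\theta_B(v)\le2b$ for all $v$. Sample $B_1,\dots,B_J$ independently with probabilities $x_B/m$. Let
\[
h=2\Big\lfloor\frac m{2J}\Big\rfloor\quad\text{and}\quad z(v)=\frac h{2b}\sum_{i=1}^J\theta_{B_i}(v).
\]
Each $z(v)$ has mean at most $1$ and is a sum of independent terms in $[0,K/J]$, so its variance is at most $K/J\le(\ep/8)^2$. We can therefore fix an outcome with $\sum_v\max\{z(v)-1,0\}\le\ep n/8$.

Let the $j$th side of each $B_i$ demand $\theta_jh$ vertices. The total demand is $\sum_vz(v)$. Let each $v\notin R$ give the fraction $\theta_jh/(2b\max\{1,z(v)\})$ of itself to each such side containing it. This exceeds no demand and leaves a total of at most $\ep n/4$ unmet. By the integrality of flows, the sides can be given disjoint subsets of themselves that avoid $R$, with total shortfall at most $\ep n/4$. Let $\sigma_i$ be the shortfall of $B_i$. Lemma \ref{lem:dfs}, with $a=h/2-\sigma_i$, gives disjoint loose paths in $Z\setminus R$, the $i$th having at least $h-2\sigma_i-4g$ edges whenever this number is positive. Discard the paths with fewer than $2Kg$ edges, and order the others cyclically.

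Now we connect each path to the next. Among the last $Kg$ joints of one path, some set $S$ of $g$ joints lies in a single cell. Choose $S'$ in the same way among the first $Kg$ joints of the next path. Following the tree of boxes, choose sets $S=Y_0,Y_1,\dots,Y_q=S'$ with $q\le4K$ such that consecutive sets lie in different sides of a chosen box. (If we enter and leave a box through the same side, we insert one set from another side.) Complete each pair $Y_{i-1},Y_i$ with $k-2$ sets from the remaining sides of its box. By the choice of $R$, all sets other than $S,S'$ can be taken to be $2g$-subsets of $R$, disjoint from one another and from those used in other connections.

If $g$ vertices of $Y_{i-1}$ can be reached from $S$ by loose paths through these sets, then goodness implies that fewer than $g$ vertices of $Y_i$ cannot be reached. By induction some vertex of $S'$ is reached. Make all the connections and trim each long path at the two joints used. This gives a loose cycle with at least
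\[
Jh-\ep n/2-J(4+2K)g\ge m-\ep n
\]
edges. (The same count shows that not all paths were discarded.) The claim follows.

Each block of size at least $\ep n$ now becomes a class. On it we set $w=\min\{2,\ep\lceil w^*/\ep\rceil\}$, where $w^*$ is optimal. Group the remaining blocks into at most $1/\ep+1$ classes of size at most $2\ep n$, and set $w=1$ on these. The vertices outside all blocks form one more class, with $w=0$. Then (i) holds, and we may take $s=\lceil2/\ep\rceil+3$.

A box as in (ii) contains a small box in one block $Z$, by \eqref{eq:block}. So all its sides lie in the class containing $Z$. If $|Z|<\ep n$ or some $w_i=2$, then clearly $f(w_1,\dots,w_k)\ge1$. Otherwise $w\ge w^*$ on the small box, and we apply \eqref{eq:LP} with the two sides of largest weight placed first and last.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
We prove the theorem with $\psi_{r,k}=(k-1)\lambda$. Take a template with total mass $1$, distribute the vertices of $K_n^k$ among its elements according to their masses, and give each edge a color that covers it. A loose cycle of color $c$ lies in one class of $\cP_c$. On each of its edges, add up $w_c$, halving the two vertices of degree two. By \eqref{eq:f} each sum is at least $1$. So the number of edges is at most the total weight of the class, and $\lc_r(K_n^k)\le((k-1)\lambda+o(1))n$.

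For the lower bound, fix a small $\ep>0$ and take $s$ from Lemma \ref{lem:onecolor}. Let $\eta_1=\ep/(2ks^{2r})$, let $\eta_{c+1}$ be the value of $\gamma$ for $\eta=\eta_c$, and let $0<\delta<\eta_{r+1}$. Suppose that $\alpha_k(G)\le\delta n$ and that $G$ is colored with no monochromatic loose cycle of more than $\ell$ edges. Apply the lemma to each color $c$ with $\eta=\eta_c$. Group the vertices by their $r$ classes and $r$ weights, and let $T$ be the set of groups of size at least $2k\eta_1n$. These groups contain at least $(1-\ep)n$ vertices, and $T$ inherits the partitions and weights.

Suppose that no color covers $(t_1,\dots,t_k)\in T^k$. Choose a box whose $i$th side consists of at least $\eta_1n$ vertices of $t_i$. By Lemma \ref{lem:onecolor}(ii), it contains a box with sides of size at least $\eta_2n$ and no crossing edge of color $1$. Repeat this inside the new box with color $2$, and so on. After $r$ steps we obtain $\alpha_k(G)\ge\eta_{r+1}n$, a contradiction.

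Thus $T$ is a template. Using the group sizes as masses gives $(1-\ep)\lambda n\le\ell+2\ep n$. A loose cycle with $\ell$ edges has $(k-1)\ell$ vertices, so the lower bound follows. The statement about $\hnp$ follows from \eqref{eq:hole}.
\end{proof}

\section{$k$-uniform hypergraphs with $k+1$ colors}\label{sec:k+1}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
By Theorem \ref{thm:error}, it suffices to show that $(k+1,k)$ is $1$-rigid. We first claim that an intersecting family of words of length $k+1\ge4$ with no constant coordinate has a unique \emph{center}, that is, a word at Hamming distance at most $1$ from every member.

Any two members are at distance at most $2$. Otherwise they are equal in at most $k-2$ coordinates. For each such coordinate, add a member that differs from them there. This gives at most $k$ members that do not agree.

Since two coordinates are nonconstant, some members $x,y$ are at distance exactly $2$, say in coordinates $1$ and $2$. Let $z$ be a member with $z_3\ne x_3$. To be within distance $2$ of both, $z$ must begin with $(x_1,y_2)$ or $(y_1,x_2)$, and must equal $x$ after coordinate $3$. The analogous statement holds for a member $z'$ with $z'_4\ne x_4$. As $z$ and $z'$ differ in coordinates $3$ and $4$, they begin with the same pair. Let $o=(z_1,z_2,x_3,\dots,x_{k+1})$. Each of $x,y,z,z'$ differs from $o$ in exactly one coordinate, and these four coordinates are distinct. Any word at distance at least $2$ from $o$ is at distance at least $3$ from one of them, so $o$ is a center. Any word other than $o$ is at distance at least $2$ from one of them, so the center is unique.

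Now let $\cL\subseteq\cF$ be as in the definition of $1$-rigidity. Since $\varphi(\cL)=k/(k+1)<1$, no coordinate is constant on $\cL$. Let $o$ be its center. For each $t\in\cF$ the family $\cL\cup\{t\}$ is intersecting, and its center must be $o$. Hence every $t\in\cF$ lies in at least $k$ of the $k+1$ classes $\{x:x_c=o_c\}$. Averaging gives $\varphi(\cF)\ge k/(k+1)$.
\end{proof}

The derivation of \eqref{eq:rigid} did not use $d=o(n)$, and for $j=1$ and $d\ge C_1n$ we have $a=1$ there. So for $k\ge3$ and $p\ge C_1n^{2-k}$, a.a.s. $\mc_{k+1}(\hnp)$ is exactly $\mc_{k+1}(K_n^k)=\lceil kn/(k+1)\rceil$. By Theorem \ref{thm:error}(i), this order of $p$ is optimal.

\section{$k$-uniform hypergraphs with $q^{k-1}+\dots+q+1$ colors}\label{sec:affine}

The proof below examines the case of equality in the counting arguments for complete and complete bipartite hosts (compare \cite{G77,FG,LMP}).

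\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Again we verify $1$-rigidity. Let $\cL\subseteq\cF$ be as in its definition, and let $\mu$ be a probability measure on $\cL$ with all classes of measure at most $1/q$. Shrinking $\cL$, we may assume that $\mu$ has full support. Write $m(\cdot)$ for the number of coordinates in which the listed words are all equal. Put $m_k=1$ and $m_i=qm_{i+1}+1$, so that $m_2=(r-1)/q$.

We claim that $m(t,x^2,\dots,x^i)\ge m_i$ for $2\le i\le k$, $t\in\cF$, and $x^2,\dots,x^i\in\cL$. For $i=k$ this is the hypothesis. Suppose that it holds for $i+1$, and let $m=m(t,x^2,\dots,x^i)$. For $y$ drawn from $\mu$,
\[
m_{i+1}\le\E\,m(t,x^2,\dots,x^i,y)\le m/q.
\]
In particular $m>m_{i+1}$, so the outcome $y=x^2$ makes the first inequality strict. Hence $m\ge qm_{i+1}+1$, as claimed. Taking $i=2$,
\begin{equation}\label{eq:pairs}
m(t,x)\ge(r-1)/q\quad\text{for all $t\in\cF$ and $x\in\cL$.}
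\end{equation}

Fix a class $A$ of $\cL$, and let $\alpha=\mu(A)$ and $\beta=1-\alpha$. For a class $P$ of another coordinate, put $a=\mu(P\mid A)$ and $b=\mu(P\mid\cL\setminus A)$. Then
\begin{equation}\label{eq:ab}
ab=\mu(P)(\alpha b+\beta a)-\alpha\beta(a-b)^2\le(\alpha b+\beta a)/q.
\end{equation}
Sum this over all classes of the other $r-1$ coordinates. We get $\E\,m(x,y)\le(r-1)/q$, where $x$ and $y$ are drawn independently from $\mu$ conditioned on $A$ and on $\cL\setminus A$. By \eqref{eq:pairs}, equality must hold in every instance of \eqref{eq:ab}, so $a=b=\mu(P)=1/q$. Thus under $\mu$ each coordinate is uniform on $q$ symbols, and the coordinates are pairwise independent.

Let $t\in\cF$, and suppose that $t$ has one of these $q$ symbols in exactly $s$ coordinates. By \eqref{eq:pairs}, $s\ge1$. For $y$ drawn from $\mu$, the variable $m(t,y)$ has mean $s/q$ and variance $s(q-1)/q^2>0$. It is never below $(r-1)/q$, so $s=r$. Hence $\cF$ has only $q$ classes in each coordinate, and $\varphi(\cF)\ge1/q$.
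\end{proof}

When $k=2$, the equality above also says that distinct members of $\cL$ are equal in exactly one coordinate. Together with independence, this makes the classes the lines of an affine plane of order $q=r-1$. We recover the known fact that $\varphi_{r,2}>1/(r-1)$ when there is no such plane, for example when $r=7$. For these $r$, Corollary \ref{cor:main} shows that $\mc_r(\gnp)>n/(r-1)$ a.a.s. when $pn\to\infty$, so the conjecture of \cite{LY} fails.

\section{Loose cycles with at most $2k-2$ colors}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Let $N_0=k-1+(r-1)/2$. Since $\psi_{r,k}=(k-1)\lambda$, we must compare $N_0$ with the largest total mass of a template whose loads are at most $1$.

The mass $N_0$ is always attainable. Let $T=[r]$, with all partitions trivial. For $c<r$ put $y_c=1/2$ and $w_c(c)=2$. Put $y_r=k-1$ and $w_r(r)=1/(k-1)$, and let all other weights be $0$.

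Now let $r\le2k-2$, so that $N_0<2k-2$. Suppose that a larger mass is attainable. After scaling, some template on a set $T$ has loads at most $1$ and total mass $N$, where $N_0<N<2k-2$. By compactness, among all partitions, weights and masses on $T$ with these properties, we may choose ones maximizing $\sum y_t^2$. On each class of $\cP_c$ with mass less than $k-1$, replace $w_c$ by the constant $1/(k-1)$. We still have a template, and these classes now have load less than $1$. So each color has at most one class of load exactly $1$.

At most $r+1$ masses are positive. Otherwise there is a nonzero vector $z$, supported on the positive masses, whose addition preserves the total mass and all loads equal to $1$. For small $\xi>0$, both $y+\xi z$ and $y-\xi z$ are then admissible, and one of them has a larger sum of squares. We now find an uncovered tuple, which is a contradiction.

Suppose first that every mass is at most $1$, and let $y_1\ge\dots\ge y_k$ be the largest $k$ masses. Their sum is at least $kN/(r+1)$. This exceeds $k-1$, because
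\[
kN_0-(k-1)(r+1)=(k-2)(2k-1-r)/2\ge0.
\]
Also $y_k>1/2$, since otherwise $N\le k-1+(r+2-k)/2\le N_0$. Taking $u_i=(1-\xi)y_i$ in \eqref{eq:f} with $\xi>0$ small shows that no color covers these $k$ elements.

Suppose instead that $y_t>1$ for some $t$. Then $w_c(t)<1$ for all $c$. Obtain $y'$ from $y$ by subtracting $1$ from $y_t$ and dividing all masses by $1+\xi$. Let $w'_c=(1+\xi)w_c/(1-w_c(t))$ on the class of $\cP_c$ containing $t$, and let $w'_c=0$ elsewhere. Then $\sum_uy'_uw'_c(u)\le1$ for each $c$. For small $\xi>0$ we have $\sum_uy'_u-r/2>(k-1)-3/2$. Lemma \ref{lem:round}, with $k-1$ in place of $k$, gives $t_2,\dots,t_k$ with $f(w'_c(t_2),\dots,w'_c(t_k))\le1$ for all $c$. If $t,t_2,\dots,t_k$ lie in one class of $\cP_c$, then
\[
f(w_c(t),w_c(t_2),\dots,w_c(t_k))\le w_c(t)+\frac{1-w_c(t)}{1+\xi}<1.
\]
So this tuple is uncovered. This proves the first assertion.

For the second assertion we use a theorem of Anbalagan, Huang, Lovett, Norin, Vetta, and Wu \cite[Theorem 4.4]{AHL}: there is a finite digraph with no directed cycle of length at most $k$ in which every set of at most $k-1$ vertices lies in the out-neighborhood $N^+(b)$ of some vertex $b$. Let $B$ be its vertex set, let $z$ be a new element, and let $s=\lfloor r/|B|\rfloor$. Take $T=(B\cup\{z\})\times[s]$ with all masses $1/2$, and use the colors $(b,i)\in B\times[s]$. The two classes of color $(b,i)$ are $(N^+(b)\cup\{z\})\times[s]$ and its complement. Its weight is $2$ on $(b,i)$ and $(z,i)$, and $0$ elsewhere. Both loads equal $1$. Any remaining colors get weight $0$.

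A tuple containing some $(z,i)$ is covered by $(b,i)$, where $N^+(b)$ contains all vertices of $B$ occurring in the tuple. In any other tuple, the vertices of $B$ that occur induce an acyclic digraph. So the tuple has an entry $(b,i)$ with $b$ a sink of that digraph, and color $(b,i)$ covers it. Thus $T$ is a template. Its total mass $s(|B|+1)/2$ exceeds $N_0$ for large $r$.
\end{proof}

\section{Technical lemmas}

The first lemma is essentially \cite[Lemma 3.3]{BDDE}, and uses the depth first search of Ben-Eliezer, Krivelevich, and Sudakov \cite{BKS}.

\begin{lemma}\label{lem:dfs}
Let $(A_1,\dots,A_k)$ be a $g$-good box with $|A_1|=|A_k|=a>2g$ and $|A_j|=2a$ for $1<j<k$. Then it contains a loose path with at least $2a-4g$ edges.
\end{lemma}

\begin{proof}
We maintain a loose path $P$ of crossing edges whose joints alternate between $A_1$ and $A_k$. A vertex is \emph{new} if it has never been in $P$. If $P$ is empty, start it at a new vertex of $A_1$. Otherwise, if possible, append a crossing edge made of the last joint and $k-1$ new vertices. If this is impossible, declare the last joint \emph{dead} and retreat to the previous joint, or to the empty path. Stop when some side has only $g-1$ new vertices.

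By goodness, each of $A_1$ and $A_k$ has at most $g-1$ dead vertices. If the depleted side is $A_1$ or $A_k$, then it contains at least $a-2g+2$ joints of $P$, so $P$ has at least $2(a-2g+1)$ edges. Otherwise $2a-g+1$ edges were appended and at most $2g-2$ were removed.
\end{proof}

The second lemma selects $k$ elements that are light in all colors at once. Its first step is the reduction to few elements that is used for matchings in \cite{LTWY}.

\begin{lemma}\label{lem:round}
Let $k\ge2$, let $T$ be finite, and let $y,w_1,\dots,w_r:T\to[0,\infty)$. Suppose that $\ell_c:=\sum_ty_tw_c(t)\le1$ for all $c$, and that
\[
\Phi:=\sum_ty_t-\frac12\sum_c\ell_c>k-\frac32.
\]
Then there is $(t_1,\dots,t_k)\in T^k$ with $f(w_c(t_1),\dots,w_c(t_k))\le1$ for all $c$.
\end{lemma}

\begin{proof}
If all weights vanish on some element, take it $k$ times. Otherwise the conditions $y\ge0$ and $\ell_c\le1$ define a polytope. We may assume that $y$ is a vertex of it that maximizes $\Phi$, and we delete the elements of mass $0$. Maximality gives $\sum_cw_c(t)\le2$ for all $t\in T$. Since $y$ is a vertex, $\ell_c=1$ for at least $|T|$ colors. Hence the set $T'=\{t:y_t>1/2\}$ satisfies
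\begin{equation}\label{eq:heavy}
\sum_{t\in T'}(y_t-1/2)\ge\Phi>k-3/2.
\end{equation}

We use induction on $k$. For $k=2$, by \eqref{eq:heavy} either some $y_t\ge1$ and we take $(t,t)$, or $T'$ has two distinct elements and we take those. Now let $k\ge3$.

Suppose that some $y_t\ge1$. Subtract $1$ from $y_t$, and replace each $w_c$ by $w_c/(1-w_c(t))$ on the elements of positive mass. (If $w_c(t)=1$, then $w_c$ vanishes on these elements, and we keep it equal to $0$.) No $\ell_c$ increases, so $\Phi$ drops by at most $1$. Induction gives $k-1$ elements whose $f$-value under the original $w_c$ is at most $1-w_c(t)$ for every $c$. Adding $t$ completes the tuple.

So assume that all $y_t<1$. Call a color \emph{dangerous} if $\sum_{t\in T'}w_c(t)>1$. There are at most $2|T'|$ dangerous colors. Form a random set $R\subseteq T'$ by including each $t$ independently with probability $(25^{y_t}-1)/24$. For a dangerous color $c$, list $T'$ in nonincreasing order of $w_c$. Let $I_j$ consist of the first $j$ elements, and put
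\[
S_j=|R\cap I_j|-\sum_{t\in I_j}y_t.
\]
The probabilities were chosen so that $25^{S_j}$ is a martingale with mean $1$. Let $D_c$ be the number of integers $i\ge1$ with $\max_jS_j>i$. By Doob's maximal inequality, $\E D_c\le\sum_{i\ge1}25^{-i}=1/24$.

For each dangerous $c$, mark the first $D_c$ elements of $R$ in the order of $c$. The expected number of unmarked elements of $R$ is at least
\[
\sum_{t\in T'}\frac{25^{y_t}-3}{24}\ge\frac43\sum_{t\in T'}\Big(y_t-\frac12\Big)>\frac43\Big(k-\frac32\Big)\ge k-1.
\]
The first inequality holds because the minimum of $25^y-32y$ is $\frac{32}{\ln25}(1-\ln\frac{32}{\ln25})=-12.89\ldots>-13$. So for some outcome there is a set $R'\subseteq R$ of $k$ unmarked elements.

This set clearly works for the colors that are not dangerous. Let $c$ be dangerous. If $I_j$ meets $R'$, then it contains all $D_c$ elements marked for $c$. Since $S_j\le D_c+1$, we get $|R'\cap I_j|\le1+\sum_{t\in I_j}y_t$. Put $u_t=1/2$ on the first two elements of $R'$, $u_t=1$ on the rest of $R'$, and $u_t=0$ elsewhere. Then $\sum_{t\in I_j}u_t\le\sum_{t\in I_j}y_t$ for every $j$, where we use $y_t>1/2$ when $|R'\cap I_j|=1$. Summation by parts shows that the $f$-value of $R'$ in color $c$ is $\sum_tu_tw_c(t)\le\ell_c\le1$.
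\end{proof}

\section{Conclusion}

For both components and loose cycles, the first order problem in $\hnp$ is now the same as in $K_n^k$. Several finer questions remain open.

We do not know whether every pair with $r>k$ is $1$-rigid, which would give $D=\Theta(n/d)$ in that whole range. If the least $j$ for which $(r,k)$ is $j$-rigid satisfies $1<j<k$, then Theorem \ref{thm:error} only places the order of $D/n$ between $(\log d/d)^{1/(j-1)}$ and $d^{-1/j}$. Bal and DeBiasio \cite{BD24} also ask for the optimal constants in their problem, and we have not determined these. Finally, it would be interesting to find the least $r$ for which the formula in Theorem \ref{thm:value} fails.

\end{document}
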